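# Baer's hypercentre theorem for arbitrary classes of finite groups: a solution of Shemetkov's problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baer proved that the hypercentre of a finite group is the intersection of its maximal nilpotent subgroups. In 1995 Shemetkov asked for which formations $\mathfrak F$ the $\mathfrak F$-hypercentre always equals the intersection of the $\mathfrak F$-maximal subgroups. The answer was known for hereditary saturated formations and for some special families. We give a necessary and sufficient condition for an arbitrary class of finite groups. Every solution is closed under normal subgroups, and every saturated solution is closed under all subgroups. Every saturated solution of the problem for soluble groups extends to a solution for all finite groups, but not always to a saturated one. We also answer two questions of Vasil'ev.

## 1. Introduction

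Groups are finite, except in the proof of Lemma 4.1. Let $\mathfrak F$ be an isomorphism-closed class of groups containing the trivial group. Write $\mathrm{Int}_{\mathfrak F}(G)$ for the intersection of the $\mathfrak F$-maximal subgroups of $G$, that is, of the subgroups maximal among those in $\mathfrak F$.

A chief factor $H/K$ of $G$ is *$\mathfrak F$-central* if $(H/K)\rtimes (G/C_G(H/K))\in\mathfrak F$. For a non-empty set $\pi$ of primes, $Z_{\pi\mathfrak F}(G)$ is the largest normal subgroup below which every chief factor of $G$ is $\mathfrak F$-central or a $\pi'$-group. When $\pi$ is the set of all primes, this is the *$\mathfrak F$-hypercentre* $Z_{\mathfrak F}(G)$.

Call $\mathfrak F$ a *Baer–Shemetkov class*, or *BS-class*, if
$$\mathrm{Int}_{\mathfrak F}(G)=Z_{\mathfrak F}(G)\quad\text{for every group }G.$$
Baer [1] proved that the class $\mathfrak N$ of nilpotent groups is a BS-class. Shemetkov's problem is to describe the formations with this property. It is often stated for normally hereditary solubly saturated formations [13, Question 1], and also for arbitrary formations [15]. Here *hereditary* means closed under subgroups, and *normally hereditary* means closed under normal subgroups.

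### Previous results

For a class $\mathfrak X$, a group is *$\mathfrak X$-critical* if it is not in $\mathfrak X$ but all its proper subgroups are.

Skiba [18] solved the problem for hereditary saturated formations. His criterion is the *boundary condition*: $\mathfrak F$ contains every $F(p)$-critical group, where $F$ is the canonical local satellite of $\mathfrak F$. Guo and Skiba [9] extended this to $Z_{\pi\mathfrak F}$. Beidleman and Heineken [3] treated soluble groups. Sidorov had proved the equality in soluble groups for the class $\mathfrak N^r$ of groups of Fitting length at most $r$ (see [9, Corollary 4.17]).

Beyond the hereditary saturated case, Murashka settled the problem for quasi-$\mathfrak F$-groups and for certain classes defined by ranks of chief factors [12, 13, 14]. Families of hereditary non-saturated formations are treated in [15, 17]. Murashka and Kuptsova [16] describe $\mathrm{Int}_{\mathfrak F}(G)$ through chief factors for a wide family of hereditary formations. To my knowledge, no criterion was known for all normally hereditary solubly saturated formations, or even for all saturated ones.

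### New results

In this paper a group $P$ is *primitive* if it has a unique minimal normal subgroup $N$, its *socle*, and $N\not\le\Phi(P)$. We write $C_p\wr X$ for the regular wreath product, and put
$$B_p=B/O_{p',p}(B)$$
for any group $B$.

**Theorem A.** *Let $\mathfrak F$ be any class containing the trivial group, and let $\pi$ be a non-empty set of primes. Then*
$$\mathrm{Int}_{\mathfrak F}(G)=Z_{\pi\mathfrak F}(G)\quad\text{for every group }G\tag{$*$}$$
*if and only if $\mathfrak F$ is a formation satisfying the following three conditions. In the last two, $P$ ranges over the primitive groups whose socle $N$ is not a $\pi'$-group.*

- **(Z)** *If $Z_{\pi\mathfrak F}(G)=G$, then $G\in\mathfrak F$.*
- **(H)** *If $P\in\mathfrak F$, then $N\le Z_{\mathfrak F}(U)$ whenever $N\le U\le P$.*
- **(B)** *If $P\notin\mathfrak F$, but $N\le Z_{\mathfrak F}(U)$ whenever $N\le U<P$, then $B=P/N$ satisfies $C_p\wr B_p\in\mathfrak F$ for every prime $p$ dividing $|B|$.*

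*The same holds if all groups, including the members of $\mathfrak F$, are required to be soluble.*

The closure hypotheses in earlier formulations of the problem turn out to be consequences of the equality.

**Theorem B.** *Suppose that $(*)$ holds. Then $\mathfrak F$ is normally hereditary and contains all subgroups of its soluble members. If $\mathfrak F$ is saturated, then it is hereditary.*

Thus there are no saturated solutions besides the hereditary ones.

For a solubly saturated formation $\mathfrak F$, the canonical satellite is given by $F(p)=\{X: C_p\wr X\in\mathfrak F\}$. Such a formation has a largest saturated subformation, denoted $\mathfrak F_l$. The usual form of Shemetkov's problem has the following answer.

**Theorem C.** *A non-empty solubly saturated formation $\mathfrak F$ is a BS-class if and only if both of the following hold.*

1. *For every prime $p$, the formation $F(p)$ is hereditary, and every $F(p)$-critical group lies in $\mathfrak F_l$.*
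2. *Let $P$ be primitive with non-abelian socle $N$. If $P\in\mathfrak F$, then every subgroup of $P$ containing $N$ lies in $\mathfrak F$. If $P\notin\mathfrak F$ but every proper subgroup containing $N$ lies in $\mathfrak F$, then $P/N\in\mathfrak F_l$.*

Solutions for soluble groups need not be solutions for all groups. The next theorem shows that the saturated ones can always be enlarged to solutions for all groups without adding soluble members.

**Theorem D.** *Let $\mathfrak H$ be a non-empty saturated formation of soluble groups such that $\mathrm{Int}_{\mathfrak H}(G)=Z_{\mathfrak H}(G)$ for every soluble $G$. Let $\mathfrak H^\sharp$ be the class of groups all of whose soluble subgroups lie in $\mathfrak H$. Then $\mathfrak H^\sharp$ is a hereditary solubly saturated BS-class, and its soluble members are exactly the groups in $\mathfrak H$.*

In particular, for every $r$, Baer's theorem holds in all finite groups for the class of groups whose soluble subgroups have Fitting length at most $r$.

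In 2015 Vasil'ev asked two questions about normally hereditary solubly saturated BS-classes $\mathfrak F$ [13, Question 2]. The first asks which of them have $\mathfrak F_l$ equal to a given saturated BS-class. The second asks whether $\mathfrak F_l$ is always a BS-class. Murashka answered the second affirmatively under extra hypotheses [13, Theorem 5].

**Corollary E.**

1. *Let $\mathfrak H$ be a saturated BS-class with canonical satellite $H$. A solubly saturated formation $\mathfrak F$ is a BS-class with $\mathfrak F_l=\mathfrak H$ if and only if $F(p)=H(p)$ for all $p$ and condition 2 of Theorem C holds.*
2. *No saturated BS-class has $\mathfrak N^3$ as its class of soluble members. Hence $\mathfrak F=(\mathfrak N^3)^\sharp$ is a hereditary solubly saturated BS-class for which $\mathfrak F_l$ is not a BS-class.*

The main new tool is Theorem 3.1, which realizes a prescribed $\mathfrak F$-subgroup of any group as the image of an $\mathfrak F$-maximal subgroup. It yields the necessity of (H). The classification of finite simple groups is used only in Theorem D and its consequences.

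## 2. Preliminaries

In this section $\mathfrak F$ is a non-empty formation. Call a chief factor *good* if it is $\mathfrak F$-central or a $\pi'$-group, and write $Z_*(G)=Z_{\pi\mathfrak F}(G)$.

Let $H/K$ be a chief factor of $G$ with centralizer $C$. Its *primitive group* is $(H/K)\rtimes(G/C)$ if $H/K$ is abelian, and $G/C$ otherwise. The factor is $\mathfrak F$-central if and only if its primitive group lies in $\mathfrak F$. Indeed, in the non-abelian case $(H/K)\rtimes(G/C)$ is a subdirect product of two copies of $G/C$.

Suppose that $P$ is primitive and its socle $N$ is not a $\pi'$-group. Then $N\le Z_*(P)$ if and only if $P\in\mathfrak F$. For $N\le U\le P$, the conditions $N\le Z_*(U)$ and $N\le Z_{\mathfrak F}(U)$ are equivalent. We call $P$ a *boundary group* if it satisfies the hypothesis of (B).

A *Frattini extension* of $B$ is a group $E$ with an epimorphism $E\to B$ whose kernel lies in $\Phi(E)$. The kernel may be trivial.

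We use four standard facts.

**(P1)** All chief factors of a group in $\mathfrak F$ are $\mathfrak F$-central (Barnes–Kegel; see [5, IV.1.5]). Consequently, if (Z) holds, $N\trianglelefteq G$, $N\le Z_*(G)$ and $G/N\in\mathfrak F$, then $G\in\mathfrak F$.

**(P2)** If an epimorphism $\theta:G\to G_1$ is injective on $N\trianglelefteq G$, then $N\le Z_*(G)$ if and only if $\theta(N)\le Z_*(G_1)$. This holds because $\ker\theta$ centralizes $N$.

**(P3)** Let $P$, with socle $N$, be the primitive group of a chief factor $H/K$ of $G$. There is a natural epimorphism $\rho:G\to P/N$ with kernel $HC_G(H/K)$. For $H\le L\le G$, let $L^\rho$ be the preimage of $\rho(L)$ in $P$. Then $L$ and $L^\rho$ induce the same group of automorphisms on $H/K\cong N$. Hence
$$H/K\le Z_*(L/K)\iff N\le Z_*(L^\rho).$$

**(P4)** If $\rho:G\to B$ is an epimorphism and $D\le G$ is minimal with $\rho(D)=B$, then $D$ is a Frattini extension of $B$. In particular, $D$ is soluble if $B$ is.

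**Lemma 2.1.** *Assume (H). If $N\trianglelefteq G$, $N\le Z_*(G)$ and $N\le L\le G$, then $N\le Z_*(L)$.*

*Proof.* Let $H/K$ be a chief factor of $G$ below $N$. If it is a $\pi'$-group, so are the $L$-chief factors between $K$ and $H$. Otherwise its primitive group lies in $\mathfrak F$, and those factors are good by (H) and (P3). ∎

## 3. Lifting a subgroup to an $\mathfrak F$-maximal subgroup

For classes closed under subgroups, quotients and extensions, Wielandt used wreath products to show that images of $\mathfrak F$-maximal subgroups can be essentially arbitrary $\mathfrak F$-subgroups (see [19]). We need such a statement without closure under subgroups or extensions. It is then not enough to force a subgroup outside $\mathfrak F$ into every unwanted overgroup. We force a chief factor that is not $\mathfrak F$-central instead.

**Theorem 3.1.** *Let $\mathfrak F$ be a formation containing $C_p$. Suppose that some $T\in\mathfrak F$ has a simple $\mathbb F_pT$-module $V$ with $V\rtimes(T/C_T(V))\notin\mathfrak F$. Let $A$ be any group and let $B\le A$ with $B\in\mathfrak F$.*

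*Then there are an epimorphism $\varphi:E\to A$ and an $\mathfrak F$-maximal subgroup $M$ of $E$ with $\varphi(M)=B$. If $A$ and $T$ are soluble, $E$ can be chosen soluble.*

*Proof.* **Step 1.** Put $W=B\times T\in\mathfrak F$. The group $A\times T$ acts, through $A$, on the set $\Omega$ of left cosets of $B$ in $A$. The stabilizer of the point $\omega=B$ is $W$.

Form the permutational wreath product $K=W^\Omega\rtimes(A\times T)$. It acts on $\Omega$, and it acts on $W\times\Omega$ by
$$(f,h)(u,\alpha)=(f(h\alpha)u,\ h\alpha).$$
For $w\in W$, let $f_w\in W^\Omega$ take the value $w$ at $\omega$ and $1$ elsewhere. The elements $w^*=(f_w,w)$ form a subgroup $W^*\cong W$, and
$$w^*(u,\omega)=(wu,\omega),\qquad w^*(u,\alpha)=(u,w\alpha)\quad(\alpha\ne\omega).$$
Thus every non-identity element of $W^*$ stabilizes the block $W\times\{\omega\}$ and acts non-trivially on it. It acts trivially on any other block that it stabilizes. Considering the block $W\times\{k\omega\}$, we obtain
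$$W^*\cap kW^*k^{-1}=1\quad\text{whenever }k\in K\text{ and }k\omega\neq\omega.\tag{3.1}$$

**Step 2.** Let $\Sigma$ be the set of left cosets of $W^*$ in $K$, with base point $s=W^*$. Let $\Delta$ be the set of ordered pairs of distinct points of $\Sigma$. For $a,b\in\mathbb F_p^\Sigma$, define $a\circ b\in\mathbb F_p^\Delta$ by $(a\circ b)(\sigma,\tau)=a(\sigma)b(\tau)$.

The set $Q=\mathbb F_p^\Sigma\times\mathbb F_p^\Sigma\times\mathbb F_p^\Delta$ is a $p$-group under
$$(a,b,c)(a',b',c')=(a+a',\ b+b',\ c+c'+a\circ b').$$
The subgroup $Q_0=\{(0,0,c)\}$ is central, $Q/Q_0$ is abelian, and
$$[(a,0,c),(0,b,c')]=(0,0,a\circ b).\tag{3.2}$$
The group $K$ acts on $Q$ by permuting coordinates. Put $E=Q\rtimes K$, and let $\varphi:E\to K\to A$ be the natural epimorphism. If $A$ and $T$ are soluble, so is $E$.

Write $\delta_\sigma$ for the characteristic function of $\sigma\in\Sigma$. Put $x=(\delta_s,0,0)$ and $y=(0,\delta_s,0)$. These elements have order $p$ and are centralized by $W^*$. They commute because $\delta_s\circ\delta_s=0$. Hence
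$$M_0=\langle x\rangle\times\langle y\rangle\times W^*\in\mathfrak F,\qquad\varphi(M_0)=B.$$
Let $M$ be an $\mathfrak F$-maximal subgroup of $E$ containing $M_0$.

**Step 3.** Suppose that $\varphi(M)\ne B$. Let $Y$ be the image of $M$ in $K$. Then some $k\in Y$ moves $\omega$. We have $(s,ks)\in\Delta$, and by (3.1) this pair has trivial stabilizer in $K$.

For each $u\in Y$, conjugating $x$ and $y$ by suitable elements of $M$ shows that $M$ meets both $(\delta_{us},0,0)Q_0$ and $(0,\delta_{uks},0)Q_0$. By (3.2), $M$ contains all the elements
$$(0,0,\delta_{us}\circ\delta_{uks}),\qquad u\in Y.$$
These are distinct standard basis vectors of $Q_0$, permuted regularly by $Y$. They span a normal subgroup $R$ of $M$ on which $M$ acts through $Y$, and $R$ is the regular $\mathbb F_pY$-module.

Since $W^*\le Y$, the natural map $Y\to T$ is surjective. So $V$ is a simple $\mathbb F_pY$-module, and hence a composition factor of $R$. Thus $M$ has a chief factor whose primitive group is $V\rtimes(T/C_T(V))\notin\mathfrak F$. This contradicts (P1). ∎

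## 4. Frattini extensions

The next lemma is close to known results. The kernel computation goes back to Griess and Schmid [7], and the use of large Lie powers to Bryant and Kovács [4]. When $B$ is not $p$-supersoluble, conclusion (a) is proved in [11, Proposition 2.10]. We give a proof covering all cases.

**Lemma 4.1.** *Let $p$ divide $|B|$. At least one of the following holds.*

*(a) Every simple $\mathbb F_pB_p$-module occurs as a chief factor of some Frattini extension of $B$, which acts on it through $B$.*

*(b) Some Frattini extension of $B$ has a chief factor $V$ of order $p$, on which it acts through $B$, with $C_B(V)\le O_{p',p}(B)$.*

*Proof.* We use the universal Frattini cover $\widetilde B\to B$; see [6, Chapter 22]. The group $\widetilde B$ is a finitely generated projective profinite group, so its closed pro-$p$ subgroups are free. The kernel $J$ is open, pronilpotent and contained in $\Phi(\widetilde B)$.

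Let $K$ be the Sylow pro-$p$ subgroup of $J$. It is free of finite rank $r$. It has finite index in a non-trivial free pro-$p$ group, so $r\ge1$. The quotient $V=K/\Phi(K)$ is an $r$-dimensional $\mathbb F_pB$-module.

By the Magnus–Witt theorem, the section $\gamma_n(K)/\gamma_n(K)^p\gamma_{n+1}(K)$ is isomorphic, as a $B$-module, to the degree $n$ component $L^n(V)$ of the free Lie algebra on $V$. This finite section survives in $\widetilde B/O$ for a suitable open normal subgroup $O\le J$. So every composition factor of every $L^n(V)$ is a chief factor of a finite Frattini extension of $B$.

Let $C$ be the intersection of the centralizers in $B$ of the composition factors of $V$. We claim that
$$C\le O_{p',p}(B).\tag{4.1}$$
Let $x$ be a $p'$-element of $C$ normalizing a $p$-subgroup $R$ of $C$. Let $\widetilde R$ be a Sylow pro-$p$ subgroup of the preimage of $R$, so that $\widetilde R/K\cong R$. By the Frattini argument, $x$ lifts to a pro-$p'$ element $\tilde x$ normalizing $\widetilde R$.

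By coprime action, $\tilde x$ centralizes $V$ and hence $K$. It therefore centralizes $a^{|R|}$ for every $a\in\widetilde R$. Roots are unique in a free pro-$p$ group, so $\tilde x$ centralizes $\widetilde R$. Thus $x$ centralizes $R$. By Frobenius's normal $p$-complement theorem, $C$ is $p$-nilpotent. Since $C\trianglelefteq B$, (4.1) follows.

If $r=1$, we have (b). Assume that $r\ge2$, and put $\bar B=B/C$. By (4.1), it suffices to find every simple $\mathbb F_p\bar B$-module among the composition factors of the $L^n(V)$.

The group $C$ acts on $V$ as a $p$-group, so it centralizes all these composition factors. Let $\chi$ and $\psi_n$ be the Brauer characters of $V$ and $L^n(V)$, viewed as Brauer characters of $\bar B$. The Brandt–Witt formula gives, for $p$-regular $g$,
$$n\psi_n(g)=\sum_{d\mid n}\mu(d)\chi(g^d)^{n/d}=\chi(g)^n+O(nr^{n/2}).$$

The group $\bar B$ acts faithfully on the direct sum of the composition factors of $V$. Let $S$ be the subgroup acting there by scalars. It is a cyclic central $p'$-group, and $\chi|_S=r\lambda$ for a faithful linear character $\lambda$ of $S$. For $p$-regular $g\notin S$ we have $|\chi(g)|<r$.

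Let $\beta$ be an irreducible Brauer character of $\bar B$, and let $\eta$ be the corresponding projective indecomposable character. Then $\eta|_S=\eta(1)\lambda^j$ for some $j$. As $n\to\infty$ with $n\equiv j\pmod{|S|}$, the multiplicity of $\beta$ in $\psi_n$ is
$$\frac1{|\bar B|}\sum_{g\ p\text{-regular}}\psi_n(g)\overline{\eta(g)}=\frac{r^n}{n}\left(\frac{|S|\,\eta(1)}{|\bar B|}+o(1)\right).$$
This is eventually positive, which proves (a). ∎

**Lemma 4.2.** *Let $\mathfrak F$ be a formation satisfying (Z) and (H). Every Frattini extension of a group $B$ lies in $\mathfrak F$ if and only if $C_p\wr B_p\in\mathfrak F$ for every prime $p$ dividing $|B|$.*

*Proof.* Suppose that all Frattini extensions of $B$ lie in $\mathfrak F$, and let $p$ divide $|B|$. Then $B_p\in\mathfrak F$. By (P1), it suffices to show that the chief factors of $C_p\wr B_p$ in the base group are good. These factors are simple $\mathbb F_pB_p$-modules. In case (a) of Lemma 4.1 they are good by (P1).

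In case (b), identify $B/C_B(V)$ with a subgroup $\Lambda\le\mathbb F_p^\times$. Then $V\rtimes\Lambda\in\mathfrak F$, and $B_p$ is a quotient of $\Lambda$. So every simple $\mathbb F_pB_p$-module has order $p$, and its primitive group is isomorphic to $V\rtimes\Lambda_1$ for some $\Lambda_1\le\Lambda$. It is good by Lemma 2.1.

Conversely, suppose that the wreath products lie in $\mathfrak F$, and let $E$ be a Frattini extension of $B$. The orders of $E$ and $B$ have the same prime divisors. Moreover $E_p\cong B_p$, by the standard identity $O_{p',p}(E/\Phi(E))=O_{p',p}(E)/\Phi(E)$.

Let $X$ be a chief factor of $E$, and let $p$ divide $|X|$. Then $O_{p',p}(E)$ centralizes $X$. If $X$ is abelian, it occurs as a chief factor in the base group of $C_p\wr B_p$. If $X$ is non-abelian, its primitive group is a quotient of $B_p\in\mathfrak F$. In both cases $X$ is $\mathfrak F$-central. Hence $E\in\mathfrak F$ by (Z). ∎

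## 5. Proof of Theorem A

By Lemma 4.2, in the presence of (Z) and (H), condition (B) is equivalent to:

**(B′)** *If $P$ is a boundary group with socle $N$, then every Frattini extension of $P/N$ lies in $\mathfrak F$.*

All constructions below preserve solubility, so the proof also gives the soluble version.

### Sufficiency

Let $\mathfrak F$ be a formation satisfying (Z), (H) and (B′).

Let $M$ be $\mathfrak F$-maximal in $G$, and put $L=MZ_*(G)$. Lemma 2.1 gives $Z_*(G)\le Z_*(L)$, and $L/Z_*(G)\in\mathfrak F$. So $L\in\mathfrak F$ by (P1), and $L=M$. Hence $Z_*(G)\le\mathrm{Int}_{\mathfrak F}(G)$.

Suppose that the reverse inclusion fails. Then some chief factor $H/K$ of $G$ with $H\le\mathrm{Int}_{\mathfrak F}(G)$ is not good. Choose $U$ minimal subject to
$$H\le U\le G,\qquad H/K\not\le Z_*(U/K).$$
Choose a chief factor $H_1/K_1$ of $U$ between $K$ and $H$ that is not good. Let $P$ be its primitive group, $N$ the socle of $P$, and $\rho:U\to P/N$ the map of (P3).

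Since $H/K$ is a direct product of simple groups, $H$ induces inner automorphisms on $H_1/K_1$. So $H\le\ker\rho$. Every proper subgroup of $P$ containing $N$ is therefore of the form $L^\rho$ with $H\le L<U$. The minimality of $U$ and (P3) show that $P$ is a boundary group.

Choose $D\le U$ minimal with $\rho(D)=P/N$. By (P4) and (B′), $D\in\mathfrak F$. Let $M$ be an $\mathfrak F$-maximal subgroup of $G$ containing $D$. Then $H\le M=Z_*(M)$, so $H\le Z_*(DH)$ by Lemma 2.1. Since $(DH)^\rho=P$, fact (P3) gives $N\le Z_*(P)$. This is a contradiction.

### Necessity

Assume $(*)$. A group $G$ lies in $\mathfrak F$ if and only if $\mathrm{Int}_{\mathfrak F}(G)=G$. Thus $\mathfrak F$ is exactly the class of groups whose chief factors are all $\mathfrak F$-central or $\pi'$-groups. By the Jordan–Hölder theorem this class is a formation, and (Z) holds.

**Step 1.** *Let $N\trianglelefteq U$. Suppose that $N\not\le Z_*(U)$, but $N\le Z_*(L)$ whenever $N\le L<U$. Then every Frattini extension of $U/N$ lies in $\mathfrak F$. In particular, (B′) holds.*

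Suppose that $\psi:E\to U/N$ is a Frattini extension with $E\notin\mathfrak F$. Put
$$D=\{(u,e)\in U\times E: uN=\psi(e)\},\qquad N_0=N\times1.$$
Let $M$ be $\mathfrak F$-maximal in $D$. Its projection to $E$ lies in $\mathfrak F$, so it is a proper subgroup. Since $\ker\psi\le\Phi(E)$, the image of $M$ in $U/N$ is also proper.

Thus $MN_0$ projects onto a subgroup $L$ with $N\le L<U$. By (P2), $N_0\le Z_*(MN_0)$. By (P1), $MN_0\in\mathfrak F$, so $N_0\le M$.

It follows that $N_0\le\mathrm{Int}_{\mathfrak F}(D)=Z_*(D)$. Now (P2) gives $N\le Z_*(U)$, a contradiction. This proves Step 1.

It remains to prove (H). This is clear if $\mathfrak F$ contains every group, so assume that it does not. Let $P\in\mathfrak F$ be primitive, and let $p\in\pi$ divide the order of its socle $N$. We first verify the hypotheses of Theorem 3.1.

**Step 2.** *$C_p\in\mathfrak F$.*

Suppose not, and put $G=P\wr C_p$. The base group $P^p$ lies in $\mathfrak F$. It contains every $\mathfrak F$-subgroup of $G$, since such a subgroup has no quotient $C_p$. Hence $Z_*(G)=\mathrm{Int}_{\mathfrak F}(G)=P^p$.

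Since $P\not\cong C_p$, the group $P$ acts non-trivially on $N$. The $p$ coordinate copies of $N$ therefore have distinct centralizers in $P^p$, and $G$ permutes them transitively. So $N^p$ is a minimal normal subgroup of $G$, and its centralizer lies in $P^p$.

As $N^p$ is good and is not a $\pi'$-group, $G/C_G(N^p)\in\mathfrak F$. This group has a quotient $C_p$, a contradiction.

**Step 3.** *Some $T\in\mathfrak F$ has a simple $\mathbb F_pT$-module $V$ with $V\rtimes(T/C_T(V))\notin\mathfrak F$.*

Choose $Y\notin\mathfrak F$ and a prime $q\ne p$. Then $X=C_q\wr Y$ is not in $\mathfrak F$, and $O_p(X)=1$. The kernels of the simple $\mathbb F_pX$-modules therefore intersect trivially. So one of these modules, say $N_1$, satisfies $X/C_X(N_1)\notin\mathfrak F$.

In $P_1=N_1\rtimes(X/C_X(N_1))$ we have $N_1\not\le Z_*(P_1)$. Choose $U_1$ minimal with $N_1\le U_1\le P_1$ and $N_1\not\le Z_*(U_1)$. By Step 1, $T=U_1/N_1\in\mathfrak F$. Take for $V$ a chief factor of $U_1$ below $N_1$ that is not good.

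**Step 4.** *$N\le Z_*(U)$ whenever $N\le U\le P$.*

Let $U$ be a minimal counterexample, and let $U_0$ be a minimal supplement to $N$ in $U$. By Step 1 and (P4), both $U_0$ and $U/N$ lie in $\mathfrak F$.

Theorem 3.1 gives an epimorphism $\varphi:E\to P/N$ and an $\mathfrak F$-maximal subgroup $W$ of $E$ with $\varphi(W)=U/N$. Put
$$D=\{(g,e)\in P\times E:gN=\varphi(e)\}.$$
The group $D\cap(U_0\times W)$ is a subdirect product of $U_0$ and $W$, so it lies in $\mathfrak F$. Let $M$ be an $\mathfrak F$-maximal subgroup of $D$ containing it.

The projection of $M$ to $E$ is an $\mathfrak F$-subgroup containing $W$, and therefore equals $W$. Hence the projection of $M$ to $P$ lies between $U_0$ and $U$.

On the other hand, $N\le Z_*(P)$, so (P2) gives
$$N\times1\le Z_*(D)=\mathrm{Int}_{\mathfrak F}(D)\le M.$$
Thus $M$ projects onto $U_0N=U$, and $U\in\mathfrak F$. By (P1), $N\le Z_*(U)$, a contradiction.

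This proves (H) and completes the proof of Theorem A. ∎

## 6. Proofs of Theorems B and C

We recall the standard description of a non-empty solubly saturated formation $\mathfrak F$ [8, Chapter 1, 1.6, 1.15 and 2.6]. It contains every group $G$ with $G=Z_{\mathfrak F}(G)$. Its canonical satellite consists of possibly empty formations $F(p)\subseteq\mathfrak F$ with two properties:

- If $X/O_p(X)\in F(p)$, then $X\in F(p)$.
- An abelian $p$-chief factor $V$ of $G$ is $\mathfrak F$-central if and only if $G/C_G(V)\in F(p)$.

Let $X$ act faithfully on an elementary abelian $p$-group $N\ne1$. The elements of $X$ centralizing all $X$-composition factors of $N$ form a normal $p$-subgroup. Hence
$$N\le Z_{\mathfrak F}(N\rtimes X)\iff X\in F(p)\iff N\rtimes X\in\mathfrak F.\tag{6.1}$$
Taking the regular module gives $F(p)=\{X:C_p\wr X\in\mathfrak F\}$. By [2, Theorem 3.4.5],
$$\mathfrak F_l=\{B: B_p\in F(p)\text{ for every prime }p\text{ dividing }|B|\}.\tag{6.2}$$

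**Lemma 6.1.** *If a solubly saturated formation satisfies (H), then $F(p)$ is hereditary for every $p\in\pi$.*

*Proof.* Let $L\le X\in F(p)$, and let $N$ be the regular $\mathbb F_pX$-module. By (6.1) and Lemma 2.1, $N\le Z_*(N\rtimes L)$. Since $p\in\pi$, (6.1) gives $L\in F(p)$. ∎

**Proof of Theorem B.** By Theorem A, conditions (Z) and (H) hold. Let $L\le G\in\mathfrak F$.

If $L\trianglelefteq G$, then Lemma 2.1 with $N=L$ gives $L=Z_*(L)$. So $L\in\mathfrak F$.

Suppose that $G\ne1$ is soluble, and let $N$ be a minimal normal subgroup. By induction on $|G|$, we have $L/(L\cap N)\cong LN/N\in\mathfrak F$. By Lemma 2.1, $N\le Z_*(LN)$. Since $N$ is abelian, $L$ and $LN$ induce the same automorphisms on $L\cap N$. So $L\cap N\le Z_*(L)$, and $L\in\mathfrak F$ by (P1).

Finally, suppose that $\mathfrak F$ is saturated, so that $\mathfrak F=\mathfrak F_l$. Let $X$ be a chief factor of $L$ whose order is divisible by some $p\in\pi$. By (6.2), $G_p\in F(p)$. The group $L/C_L(X)$ is a quotient of $L_p$, which is a section of $G_p$. By Lemma 6.1, $L/C_L(X)\in F(p)\subseteq\mathfrak F$, so $X$ is $\mathfrak F$-central. Hence $L\in\mathfrak F$ by (Z). ∎

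**Proof of Theorem C.** Apply Theorem A with $\pi$ the set of all primes. Condition (Z) is automatic. By (6.1) and (6.2), condition (B) says precisely that $P/N\in\mathfrak F_l$ for every boundary group $P$.

First let the socle $N$ be non-abelian, and let $N\le U\le P$. Then $N$ is a direct product of minimal normal subgroups of $U$, and $C_U(N)=1$. Thus $N\le Z_{\mathfrak F}(U)$ if and only if $U\in\mathfrak F$. So (H) and (B) for non-abelian socles are exactly condition 2.

Now let $P=N\rtimes B$, with $N$ a $p$-group. By (6.1), $P$ is a boundary group if and only if $B$ is $F(p)$-critical. Also by (6.1), heredity of $F(p)$ implies (H) for $P$. So condition 1 implies (H) and (B) for abelian socles.

Conversely, assume (H) and (B). Each $F(p)$ is hereditary by Lemma 6.1. Let $X$ be $F(p)$-critical. By (6.1), its regular module has a composition factor $V$ with $\bar X=X/C_X(V)\notin F(p)$. No proper subgroup of $X$ maps onto $\bar X$, so $C_X(V)\le\Phi(X)$. The group $\bar X$ is $F(p)$-critical, so $V\rtimes\bar X$ is a boundary group. Hence $\bar X\in\mathfrak F_l$, and saturation of $\mathfrak F_l$ gives $X\in\mathfrak F_l$. ∎

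These proofs also work within the soluble groups. We record the consequence needed next.

**Lemma 6.2.** *Let $\mathfrak H$ be as in Theorem D, with canonical satellite $H$. Then $\mathfrak H$ is hereditary and contains every soluble $H(p)$-critical group, for every prime $p$.* ∎

## 7. From soluble groups to all finite groups

We use the following consequence of the classification of finite simple groups.

**Theorem (Hertweck–Kimmerle [10, Theorem 14]).** *For every non-abelian simple group $S$, there is a prime $p$ dividing $|S|$ such that every automorphism of $S$ centralizing a Sylow $p$-subgroup is inner.*

**Proof of Theorem D.** Put $\mathfrak F=\mathfrak H^\sharp$. This class is hereditary by definition, and by Lemma 6.2 its soluble members form $\mathfrak H$.

By (P4), every soluble subgroup of a quotient is the image of a soluble subgroup. So $\mathfrak F$ is closed under quotients. A soluble subgroup of a direct product is a subdirect product of its soluble projections. So $\mathfrak F$ is a formation.

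Let $R$ be the soluble radical of a group $G$, and suppose that $G/\Phi(R)\in\mathfrak F$. If $T\le G$ is soluble, then $TR/\Phi(R)\in\mathfrak H$ and $\Phi(R)\le\Phi(TR)$. Hence $TR\in\mathfrak H$, and so $T\in\mathfrak H$. Thus $\mathfrak F$ is solubly saturated. Since $\mathfrak H$ is saturated, $\mathfrak H\subseteq\mathfrak F_l$.

We check the two conditions of Theorem C.

*Condition 1.* Every soluble subgroup of $C_p\wr X$ lies in $N\rtimes T$, where $N$ is the base group and $T\le X$ is soluble. Applying (6.1) to $\mathfrak H$ gives
$$F(p)=\{X:\text{ every soluble subgroup of }X\text{ lies in }H(p)\}.$$
This class is hereditary. An $F(p)$-critical group must be soluble and $H(p)$-critical. By Lemma 6.2 it lies in $\mathfrak H\subseteq\mathfrak F_l$.

*Condition 2.* The first part holds because $\mathfrak F$ is hereditary. For the second, let $P\notin\mathfrak F$ be primitive with non-abelian socle $N=S_1\times\dots\times S_n$, where the $S_i$ are isomorphic simple groups. Suppose that all proper subgroups containing $N$ lie in $\mathfrak F$.

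There is a soluble subgroup $T\le P$ with $T\notin\mathfrak H$. Then $NT\notin\mathfrak F$, so $NT=P$. In particular $P/N$ is soluble.

Choose $p$ for $S_1$ by the Hertweck–Kimmerle theorem, and let $Q$ be a Sylow $p$-subgroup of $N$. Let $N\le U<P$. By the Frattini argument and (P4), there is a soluble subgroup $D_0\le N_U(Q)$ with $D_0N=U$.

Put $D=QD_0$. This is a soluble subgroup of $U\in\mathfrak F$, so $D\in\mathfrak H$. Since $p$ divides $|D|$, we have $D_p\in H(p)$, and therefore $D/O_{p'}(D)\in H(p)$.

Every element of $O_{p'}(D)$ centralizes the normal $p$-subgroup $Q$ of $D$. It centralizes each $Q\cap S_i\ne1$, so it normalizes each $S_i$. By the choice of $p$, it induces an inner automorphism on each $S_i$. As $C_P(N)=1$, it lies in $N$. Thus $O_{p'}(D)\le N$, and
$$U/N\cong D/(D\cap N)\in H(p).$$

All proper subgroups of the soluble group $P/N$ therefore lie in $H(p)$. So $P/N$ either lies in $H(p)$ or is $H(p)$-critical. In both cases $P/N\in\mathfrak H\subseteq\mathfrak F_l$, using Lemma 6.2. ∎

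**Proof of Corollary E.** (1) Let $\mathfrak F$ be a solubly saturated BS-class with $\mathfrak F_l=\mathfrak H$. Applying (6.2) to $C_p\wr X$ gives $H(p)=F(p)\cap\mathfrak H$.

Suppose that $X$ has least order in $F(p)\setminus\mathfrak H$. Since $F(p)$ is hereditary, $X$ is $H(p)$-critical. This contradicts Theorem C for $\mathfrak H$. Hence $F(p)=H(p)$. Condition 2 holds by Theorem C for $\mathfrak F$.

Conversely, if $F(p)=H(p)$ for all $p$, then $\mathfrak F_l=\mathfrak H$ by (6.2). Condition 1 of Theorem C for $\mathfrak F$ is then the same as for $\mathfrak H$, so it holds. Together with condition 2, it makes $\mathfrak F$ a BS-class.

(2) Suppose that $\mathfrak K$ is a saturated BS-class whose soluble members form $\mathfrak N^3$, and let $K$ be its canonical satellite. A soluble group $X$ lies in $K(p)$ if and only if $C_p\wr X\in\mathfrak N^3$. This holds if and only if $X/O_p(X)$ is metanilpotent.

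The maximal subgroups of the simple group $L=\mathrm{GL}_3(2)$ are isomorphic to $S_4$ or $C_7\rtimes C_3$. Both lie in $K(2)$. So $L$ lies in $K(2)$ or is $K(2)$-critical, and Theorem C gives $L\in\mathfrak K$.

By (6.2), $L\in K(3)$. Since $K(3)$ is hereditary, $S_4\in K(3)$. But $O_3(S_4)=1$ and $S_4$ has Fitting length $3$, a contradiction.

By Sidorov's theorem and Theorem D, $\mathfrak F=(\mathfrak N^3)^\sharp$ is a hereditary solubly saturated BS-class. Since $\mathfrak N^3\subseteq\mathfrak F_l\subseteq\mathfrak F$, the soluble members of $\mathfrak F_l$ form $\mathfrak N^3$. So $\mathfrak F_l$ is not a BS-class. ∎

## References

1. R. Baer, *Group elements of prime power index*, Trans. Amer. Math. Soc. 75 (1953), 20–47.
2. A. Ballester-Bolinches and L. M. Ezquerro, *Classes of Finite Groups*, Springer, 2006.
3. J. C. Beidleman and H. Heineken, *A note on intersections of maximal $\mathcal F$-subgroups*, J. Algebra 333 (2011), 120–127.
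4. R. M. Bryant and L. G. Kovács, *Lie representations and groups of prime power order*, J. London Math. Soc. (2) 17 (1978), 415–421.
5. K. Doerk and T. Hawkes, *Finite Soluble Groups*, de Gruyter, 1992.
6. M. D. Fried and M. Jarden, *Field Arithmetic*, 3rd ed., Springer, 2008.
7. R. L. Griess and P. Schmid, *The Frattini module*, Arch. Math. 30 (1978), 256–266.
8. W. Guo, *Structure Theory for Canonical Classes of Finite Groups*, Springer, 2015.
9. W. Guo and A. N. Skiba, *On the intersection of the $\mathcal F$-maximal subgroups and the generalized $\mathcal F$-hypercentre of a finite group*, arXiv:1205.2498.
10. M. Hertweck and W. Kimmerle, *Coleman automorphisms of finite groups*, Math. Z. 242 (2002), 203–215.
11. A. Lucchini and N. Otmen, *Sectionally indecomposable groups*, arXiv:2606.28080.
12. V. I. Murashka, *On the quasi-$\mathfrak F$-hypercenter of a finite group*, arXiv:1611.04507.
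13. V. I. Murashka, *On classes of finite groups with simple non-abelian chief factors*, arXiv:1711.01686.
14. V. I. Murashka, *On one question of Shemetkov about composition formations*, arXiv:1904.04244.
15. V. I. Murashka, *On Shemetkov's question about the $\mathfrak F$-hypercenter*, Mat. Zametki 115 (2024), 759–771.
16. V. I. Murashka and Ya. A. Kuptsova, *On the intersection of $\mathfrak F$-maximal subgroups of a finite group*, arXiv:2604.02208.
17. V. I. Murashka and A. F. Vasil'ev, *A generalization of Hall's theorem on hypercenter*, arXiv:2103.04900.
18. A. N. Skiba, *On the $\mathcal F$-hypercentre and the intersection of all $\mathcal F$-maximal subgroups of a finite group*, J. Pure Appl. Algebra 216 (2012), 789–799; see also arXiv:1103.4729.
19. H. Wielandt, *Zusammengesetzte Gruppen: Hölders Programm heute*, Proc. Sympos. Pure Math. 37 (1980), 161–173.
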